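\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\mes}{\mathrm L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Off-white noises via skew projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The past and the future of an off-white noise become independent under
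a suitable equivalent measure. Tsirelson found all spectral measures
of such noises by reduction to a theorem of Ibragimov and Solev. Here
both theorems get a short proof that needs only Hilbert space geometry
and elementary Fourier analysis. The projection to the future along
the past, minus its adjoint, has an explicit kernel, and the Sobolev
condition on the logarithm of the density is read off that kernel.
\end{abstract}

\section*{Introduction}

How much may a spectral density deviate from a constant, if the joint
law of the past and the future of the Gaussian process is to remain
equivalent to a product? Tsirelson \cite[Th.~3.2]{Ts2} gave the
complete answer for generalized processes in continuous time; it is
Theorem \ref{main} below. His proof develops an index calculus for
`past-and-future structures' and then quotes results of Helson and
Sarason \cite{HS} and of Ibragimov and Solev \cite{IS},
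\cite[Sect.~IV.4]{IR}. The difficulty lies in the latter result. Its
simplest earlier proof known to me is the one by Hankel operators, due
to Peller and Khrushchev \cite{Pe1,PK}, see \cite[Ch.~8]{Pe2}. There
one writes the density as $ |h|^2 $ with an outer function $ h $,
passes to a Hankel operator whose symbol involves $ \overline h/h $,
and uses the theory of Toeplitz operators and unimodular symbols to
get back from $ \overline h/h $ to $ \ln|h| $.

The proof given here works with the density itself. It needs no outer
functions, Hankel or Toeplitz operators, or indices, and none of the
results just mentioned. In the basic case, a density $ e^\phi $ on the
circle, let $ Q $ be the projection to the future along the past. Then
\[
\| Q - Q^* \|_\HS^2 = \iint \Big( 2 \sinh \frac{\phi(x)-\phi(y)}2
\Big)^2 \, \frac{ dx \, dy }{ |x-y|^2 } \, .
\]
Necessity of the Sobolev condition $ \phi \in W_2^{1/2} $ is now the
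inequality $ |t| \le |\sinh t| $. Sufficiency comes from computing one
scalar product in the Fock space. The general case reduces to the
basic one by means of a single vector orthogonal to the past and to
the shifted future.

Several ideas are borrowed. Subtracting the adjoint from a Cauchy
projection in order to cancel its singularity is the device of Kerzman
and Stein \cite{KS}; for smooth weights see \cite{JV}. Hilbert-Schmidt
differences of projections were linked to off-white noises by Izumi
\cite[Sect.~6]{Iz}, who uses Tsirelson's theorem there. The upper
bound in Lemma \ref{exp} is an inequality of Lebedev-Milin type,
obtained by the reproducing kernel method of Saitoh \cite{Sa} and
Burbea \cite{Bu}. Polynomials $ p $ with $ |p|^2/w $ integrable are
familiar from the Kolmogorov-Yaglom theory of interpolation of
stationary sequences. Sect.~2 is not new: it reproves
\cite[Lemma~2.2]{Ts2} along the same lines, to keep the text
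self-contained.

\begin{center}\rule{4cm}{0.4pt}\end{center}

Hilbert spaces are complex, scalar products are linear in the first
argument, and subspaces and spans are closed. For subspaces $ \P, \F
\subset H $ let $ A : \F \to \P $ be the orthogonal projection. As in
\cite{Ts2}, we say that
\[
H = \P \oplus \F \quad \text{in the FHS sense}
\]
if $ \P + \F $ is dense in $ H $, the operator $ A $ is
Hilbert-Schmidt, and $ \|A\| < 1 $. In that case $ \|f+g\|^2 \ge
(1-\|A\|^2) \|f\|^2 $ for $ f \in \F $, $ g \in \P $. Hence $ \P + \F
= H $, and the \emph{skew projection} $ Q : f+g \mapsto f $ is
bounded. Its adjoint $ Q^* $ is the identity on $ \P^\perp $ and
vanishes on $ \F^\perp $.

\section{Skew projections on the circle}

\begin{lemma}\label{geom}
(a) If $ H = \P \oplus \F $ in the FHS sense, then $ Q^* - Q $ is a
Hilbert-Schmidt operator.

(b) Let $ \P, \F \subset H $ be subspaces. If some Hilbert-Schmidt
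operator $ K $ on $ H $ satisfies $ \ip{Kf}f = 0 $ and $ \ip{Kf}g =
\ip fg $ for all $ f \in \F $, $ g \in \P $, then $ A $ is
Hilbert-Schmidt and $ \|A\| < 1 $.
\end{lemma}

\begin{proof}
(a) We have $ Q^* - Q = C^* - C $, where $ C = (1-Q^*) Q $. Since
$ 1-Q^* $ vanishes on $ \P^\perp $, the operator $ C $ equals
$ (1-Q^*) A Q $, which is Hilbert-Schmidt.

(b) The vector $ Af $ is the orthogonal projection of $ Kf $ to
$ \P $, so $ A $ is Hilbert-Schmidt. Further, $ \|f\|^2 =
\ip{f-Kf}{f+g} $, whence $ \|f\| \le (1+\|K\|) \|f+g\| $. For $ g =
-Af $ this reads $ \|f\|^2 \le (1+\|K\|)^2 ( \|f\|^2 - \|Af\|^2 ) $,
and so $ \|A\| < 1 $.
\end{proof}

Let $ \mes $ be Lebesgue measure on the unit circle, normalized to
total mass $ 1 $; in integrals we abbreviate $ \mes(dx) $ to $ dx $.
For a real measurable function $ \phi $ on the circle and $ w = e^\phi
$ put
\begin{equation}\label{J}
\begin{split}
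J(w) &= \iint \frac{ (w(x)-w(y))^2 }{ w(x) w(y) } \,
 \frac{ dx\,dy }{ |x-y|^2 } \\
&= \iint \Big( 2 \sinh \frac{\phi(x)-\phi(y)}2 \Big)^2 \,
 \frac{ dx\,dy }{ |x-y|^2 } \, .
\end{split}
\end{equation}
We write $ L_2(w) $ for $ L_2 (w\,d\mes) $, and put $ \chi_j = 1 $ for
$ j \ge 0 $, $ \chi_j = 0 $ for $ j < 0 $.

\begin{lemma}\label{kernel}
Let $ w $ be integrable and positive almost everywhere. Then $ J(w) <
\infty $ if and only if there is a Hilbert-Schmidt operator $ K $ on
$ L_2(w) $ such that
\begin{equation}\label{K}
\ip{ K z^j }{ z^k } = (\chi_j-\chi_k) \ip{z^j}{z^k} \quad
\text{for all } j,k \in \Z \, .
\end{equation}
In that case $ \|K\|_\HS^2 = J(w) $.
\end{lemma}

\begin{proof}
Hilbert-Schmidt operators are the integral operators with square
integrable kernels. With the factor $ w(x)w(y) $ absorbed into the
kernel, they are given by
\begin{gather*}
\ip{Kf}g = \iint \kappa(x,y) f(y) \overline{g(x)} \, dx\,dy \, , \\
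\|K\|_\HS^2 = \iint \frac{ |\kappa(x,y)|^2 }{ w(x)w(y) } \, dx\,dy
 < \infty \, .
\end{gather*}
Every such $ \kappa $ is integrable, by the Cauchy-Schwarz inequality.
As $ |1-x\overline y| = |x-y| $, it is enough to show that \eqref{K}
is equivalent to
\begin{equation}\label{kappa}
(1-x\overline y) \, \kappa(x,y) = w(x) - w(y) \quad
\text{almost everywhere.}
\end{equation}
Consider the difference of the two sides of \eqref{K},
\[
d_{j,k} = \iint \kappa(x,y) \, y^j x^{-k} \, dx\,dy -
(\chi_j-\chi_k) \int z^{j-k} w(z) \, dz \, .
\]
Since $ \chi_j - \chi_{j-1} $ is $ 1 $ for $ j=0 $ and $ 0 $
otherwise,
\[
d_{j,k} - d_{j-1,k-1} = \iint \big( (1-x\overline y) \kappa(x,y) -
w(x) + w(y) \big) \, y^j x^{-k} \, dx\,dy \, .
\]
Thus \eqref{kappa} holds if and only if $ d_{j+n,k+n} $ does not
depend on $ n $, for all $ j,k $. But $ d_{j+n,k+n} \to 0 $ for $ n
\to +\infty $ by the Riemann-Lebesgue lemma, so this means that all
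$ d_{j,k} $ vanish.
\end{proof}

The Sobolev space $ W_2^{1/2} $ consists of the real measurable
functions $ \phi $ on the circle for which
\[
D(\phi) = \frac12 \iint \frac{ (\phi(x)-\phi(y))^2 }{ |x-y|^2 } \,
dx\,dy
\]
is finite. Such $ \phi $ is square integrable by Fubini's theorem, and
Parseval's identity (after the substitution $ x = ty $) gives
$ D(\phi) = \sum_{n\ge1} n |\hat\phi_n|^2 $.

\begin{lemma}\label{exp}
For every real measurable $ \phi $,
\[
2 D(\phi) \le J(e^\phi) \le 4 \sinh D(\phi) \, .
\]
Thus $ J(e^\phi) < \infty $ if and only if $ \phi \in W_2^{1/2} $. For
such $ \phi $ the function $ e^\phi $ is integrable.
\end{lemma}

\begin{proof}
The lower bound follows from $ |t| \le |\sinh t| $. The last claim
follows from the upper bound, since \eqref{J} and $ |x-y| \le 2 $ give
$ \int e^\phi \, d\mes \cdot \int e^{-\phi} \, d\mes \le 1 + 2
J(e^\phi) $.

For the upper bound let $ D(\phi) < \infty $. To each $ \xi \in l_2 $
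assign the vector $ E(\xi) = \bigoplus_{n\ge1} \xi^{\otimes n} /
\sqrt{n!} $ of the Hilbert space $ \bigoplus_{n\ge1} l_2^{\otimes n}
$; then
\[
\ip{ E(\xi) }{ E(\xi') } = e^{\ip\xi{\xi'}} - 1 \, .
\]
For distinct points $ x,y $ of the open unit disk let $ \xi_{x,y} =
\big( (x^n-y^n)/\sqrt n \, \big)_{n\ge1} $. Summing four logarithmic
series we get
\[
\ip{ E(\xi_{x,y}) }{ E(\xi_{s,t}) } =
\frac{ (1-x\overline t)(1-y\overline s) }
     { (1-x\overline s)(1-y\overline t) } - 1 =
\frac{ (x-y)(\overline s-\overline t) }
     { (1-x\overline s)(1-y\overline t) } \, .
\]
So the vectors $ E(\xi_{x,y}) / (x-y) $ have the same scalar products
as the square summable arrays $ (x^j y^k)_{j,k\ge0} $, and the
correspondence extends to an isometry between the two spans.
Transferring the functional $ \ip\cdot\eta $ by this isometry we
obtain, for any vector $ \eta $, numbers $ a_{j,k} $ such that
\[
\frac{ \ip{ E(\xi_{x,y}) }\eta }{ x-y } = \sum_{j,k\ge0} a_{j,k} x^j
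y^k \, , \qquad \sum_{j,k\ge0} |a_{j,k}|^2 \le \|\eta\|^2 \, .
\]
Take $ \eta = \frac12 \big( E(c) - E(-c) \big) $, where $ c = \big(
\sqrt n \, \overline{\hat\phi_n} \, \big)_{n\ge1} $. Then $ \|\eta\|^2
= \sinh D(\phi) $, and $ \ip{ E(\xi_{x,y}) }\eta = \sinh \big(
\Phi(x)-\Phi(y) \big) $, where $ \Phi(z) = \sum_{n\ge1} \hat\phi_n z^n
$. By Parseval's identity, for $ 0 < r < 1 $ and $ x,y $ now running
over the circle,
\[
\iint \big| \sinh \big( \Phi(rx)-\Phi(ry) \big) \big|^2 \,
\frac{ dx\,dy }{ |x-y|^2 } \le \sinh D(\phi) \, .
\]
For $ r \to 1 $ we have $ 2 \Re \Phi(rx) \to \phi(x) - \hat\phi_0 $ in
$ L_2(\mes) $, hence almost everywhere along a sequence. The
inequality $ |\sinh \Re\zeta| \le |\sinh\zeta| $ and Fatou's lemma
finish the proof.
\end{proof}

We can now prove the theorem of Ibragimov and Solev in the form that
we need.

\begin{proposition}\label{circle}
Let $ \si \ne 0 $ be a finite positive measure on the circle and $ N
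\ge 0 $ an integer. Let $ \P \subset L_2(\si) $ be spanned by $ z^k $
for $ k < 0 $, and $ \F $ by $ z^k $ for $ k \ge N $. Then (a) is
equivalent to (b):

(a) $ L_2(\si) = \P \oplus \F $ in the FHS sense;

(b) $ d\si = |p|^2 e^\phi \, d\mes $, where $ \phi \in W_2^{1/2} $ and
$ p $ is a monic polynomial of degree $ N $ whose roots all lie on the
circle.
\end{proposition}

\begin{proof}
Let $ G $ be the space of all $ g \in L_2(\si) $ orthogonal to $ z^k $
for $ k < 0 $ and for $ k > N $. The numbers $ \ip g{z^k} $ are the
Fourier coefficients of the measure $ g \, d\si $. So a function $ g
\in L_2(\si) $ belongs to $ G $ if and only if
\begin{equation}\label{pg}
g \, d\si = p_g \, d\mes \quad \text{for a polynomial $ p_g $ of
degree at most $ N $.}
\end{equation}
The orthogonal complement of $ \P + \F $ consists of those $ g \in G $
for which the coefficient of $ z^N $ in $ p_g $ vanishes. Therefore
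\begin{equation}\label{dense}
\P + \F \text{ is dense} \quad \Longleftrightarrow \quad
\deg p_g = N \text{ for all } g \in G \setminus \{0\} \, .
\end{equation}

Assume (a). First we show that $ G \ne \{0\} $ and that $ \si $ has a
density. The functions $ u_n = z^n Q^* (z^{-n}) $, $ n \in \Z $, are
bounded in $ L_2(\si) $, and
\[
\ip{u_n}{z^k} = \ip{ z^{-n} }{ Q z^{k-n} } =
\begin{cases}
 0 & \text{for } k < n, \\
 \ip1{z^k} & \text{for } k \ge n+N.
\end{cases}
\]
It follows that $ u_n - u_{n+1} \in z^n G $, and that $ u_{-n} - u_n
\to 1 $ weakly for $ n \to +\infty $. So the function $ 1 $ lies in
the span of the spaces $ z^n G $, $ n \in \Z $; in particular, $ G \ne
\{0\} $. By \eqref{pg}, all functions of this span vanish almost
everywhere w.r.t.\ the singular part of $ \si $. Hence the singular
part is zero, and $ d\si = w \, d\mes $.

Second, fix $ g \in G \setminus \{0\} $ such that $ p = p_g $ is
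monic. By \eqref{dense}, $ \deg p = N $. If $ p $ had a root $ \zeta $
off the circle, then $ g/(z-\zeta) $ would be a nonzero element of
$ G $ whose polynomial has degree $ N-1 $, contrary to \eqref{dense}.
So all roots lie on the circle. Since $ gw = p \ne 0 $ almost
everywhere, the integrable function
\[
v = |g|^2 w = |p|^2 / w
\]
is positive almost everywhere.

Third, the Fourier coefficients of $ z^j g \, d\si = z^j p \, d\mes $
vanish outside $ [j,j+N] $. Thus $ z^j g \in \P^\perp $ for $ j \ge 0
$, and $ z^j g \in \F^\perp $ for $ j < 0 $. That is, $ Q^* (z^j g) =
\chi_j z^j g $, and so
\[
\ip{ (Q^*-Q) z^j g }{ z^k g } = (\chi_j-\chi_k) \ip{ z^j g }{ z^k g }
\, .
\]
The map $ Vf = fg $ is an isometry of $ L_2(v) $ into $ L_2(\si) $.
The operator $ V^* (Q^*-Q) V $ on $ L_2(v) $ satisfies \eqref{K}, and
it is Hilbert-Schmidt by Lemma \ref{geom}(a). Lemmas \ref{kernel} and
\ref{exp} give $ \ln v \in W_2^{1/2} $, and (b) holds with $ \phi =
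-\ln v $.

Now assume (b). Lemmas \ref{exp} and \ref{kernel} provide a
Hilbert-Schmidt operator $ K $ on $ L_2(e^\phi) $ satisfying
\eqref{K}. The unitary map $ Uf = z^{-N} p f $ of $ L_2(\si) $ onto
$ L_2(e^\phi) $ sends $ \F $ into the span of $ z^j $, $ j \ge 0 $,
and $ \P $ into the span of $ z^k $, $ k < 0 $. So Lemma \ref{geom}(b)
applies to $ U^* K U $, and only the density of $ \P + \F $ is left to
check. For $ g \in G \setminus \{0\} $,
\[
\int \Big| \frac{p_g}p \Big| \, d\mes = \int |gp| \, e^\phi \, d\mes
\le \|g\|_{L_2(\si)} \Big( \int e^\phi \, d\mes \Big)^{1/2} < \infty
\, .
\]
An integrable rational function has no poles on the circle. Therefore
$ p $ divides the nonzero polynomial $ p_g $, so $ \deg p_g = N $, and
\eqref{dense} applies.
\end{proof}

\section{From the line to the circle}

Let $ \nu $ be the spectral measure of a stationary Gaussian
generalized random process on $ \R $; the degenerate case $ \nu = 0 $
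is excluded. The value of the process on a test function $ \psi $ has
variance $ \int |\hat\psi|^2 \, d\nu $, where $ \hat\psi(\la) = \int
e^{i\la t} \psi(t) \, dt $. Call an integer $ m \ge 0 $
\emph{admissible} if
\begin{equation}\label{adm}
\int (1+\la^2)^{-m} \, \nu(d\la) < \infty \, .
\end{equation}
Spectral measures are tempered, that is, all large $ m $ are
admissible. The future $ \F(\nu) \subset L_2(\nu) $ is the span of
$ \hat\psi $ for $ \psi \in C_c^\infty (0,\infty) $. The past
$ \P(\nu) $ is defined likewise by $ C_c^\infty (-\infty,0) $; it
consists of the complex conjugates of the functions of $ \F(\nu) $.

Let $ W_1^m $ be the space of functions on $ \R $ whose derivatives of
orders $ 0,\dots,m $ belong to $ L_1 $. For $ \psi \in W_1^m $ the
Fourier transform of $ (1+\frac d{dt})^m \psi $ is $ (1-i\la)^m
\hat\psi(\la) $. Hence, for admissible $ m $, the map $ \psi \mapsto
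\hat\psi $ is continuous from $ W_1^m $ to $ L_2(\nu) $. A function
$ \psi \in W_1^m $ vanishing on $ (-\infty,0] $ is approximated in
$ W_1^m $ by functions of $ C_c^\infty (0,\infty) $ (shift it to the
right, cut off, and mollify); therefore $ \hat\psi \in \F(\nu)
$.\footnote{%
 So $ \P(\nu), \F(\nu) $ coincide with the spaces $ \P_0(\nu),
 \F_0(\nu) $ of \cite{Ts2}, which are defined through $ W_1^m $ for
 the least admissible $ m $.}

Let $ \mu $ be the measure on the circle obtained from $ \nu $ by the
change of variable
\[
z = \frac{\la-i}{\la+i} \, , \qquad 1-z = \frac2{1-i\la} \, .
\]
We identify $ L_2(\nu) $ with $ L_2(\mu) $. Note that $ \mu(\{1\}) = 0
$, and that \eqref{adm} means $ (1-z)^m \in L_2(\mu) $.

\begin{lemma}\label{line}
For every admissible $ m $, the functions $ z^k (1-z)^m $ with $ k \ge
0 $ span $ \F(\nu) $, and those with $ k \le -m $ span $ \P(\nu) $.
\end{lemma}

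\begin{proof}
The second claim is the complex conjugate of the first, since
$ (1-\overline z)^m = (-z)^{-m} (1-z)^m $ on the circle.

Let $ \psi \in C_c^\infty (0,\infty) $. The entire function
$ (1-i\la)^{m+1} \hat\psi(\la) $ is bounded for $ \Im\la \ge 0 $. So
$ (1-z)^{-m} \hat\psi $, as a function of $ z $, is analytic in the
open disk and extends continuously to the closed disk. It is thus a
uniform limit of polynomials $ q_n $, and $ (1-z)^m q_n \to \hat\psi $
in $ L_2(\mu) $.

Conversely, for $ l > m $ the function equal to $ t^{l-1} e^{-t} /
(l-1)! $ for $ t > 0 $ and to $ 0 $ elsewhere belongs to $ W_1^m $.
Its Fourier transform is $ (1-i\la)^{-l} = 2^{-l} (1-z)^l $. Hence
$ \F(\nu) $ contains $ (1-z)^m q $ for every polynomial $ q $ with
$ q(1) = 0 $. Taking $ q = z^k \big( 1 - (\frac{1+z}2)^n \big) $ with
$ k \ge 0 $ and letting $ n \to \infty $ we get $ z^k (1-z)^m \in
\F(\nu) $ by dominated convergence.
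\end{proof}

\section{The criterion for an off-white noise}

Following \cite[Sect.~3]{Ts2}, we call the process an \emph{off-white
noise} if
\begin{equation}\label{off}
L_2(\nu) = \P(\nu) \oplus \F(\nu) \quad \text{in the FHS sense.}
\end{equation}
In probabilistic terms, the past and the future together generate the
process, and they are independent under some equivalent measure (see
\cite[Sect.~2,~3]{Ts1}).

\begin{theorem}[Tsirelson]\label{main}
The measure $ \nu $ is the spectral measure of an off-white noise if
and only if $ \mu $ is absolutely continuous and
\begin{equation}\label{density}
\frac{d\mu}{d\mes} (z) = \frac{ |z-z_1|^2 \cdots |z-z_{m-1}|^2 }
{ |z-1|^{2m} } \, e^{\phi(z)} \, ,
\end{equation}
where $ m \ge 1 $ is an integer, $ z_1,\dots,z_{m-1} $ are points of
the circle other than $ 1 $, and $ \phi \in W_2^{1/2} $.
\end{theorem}

\begin{proof}
For any admissible $ m \ge 1 $ the measure $ d\si = |1-z|^{2m} \, d\mu
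$ is finite and nonzero. Multiplication by $ z^{m-1} (1-z)^{-m} $ maps
$ L_2(\mu) $ unitarily onto $ L_2(\si) $. By Lemma \ref{line} it
carries $ \P(\nu) $ and $ \F(\nu) $ onto the spaces $ \P $ and $ \F $
of Proposition \ref{circle} with $ N = m-1 $. So \eqref{off} is
equivalent to \eqref{density} with this $ m $, where some $ z_j $ are
allowed to equal $ 1 $.

Given \eqref{off}, choose any admissible $ m \ge 1 $, and then cancel
the factors with $ z_j = 1 $, decreasing $ m $ accordingly. Given
\eqref{density}, its $ m $ is admissible because $ e^\phi $ is
integrable (Lemma \ref{exp}), and \eqref{off} follows.
\end{proof}

The proof also measures how far the noise is from white. The operator
$ U^* K U $ in the proof of Proposition \ref{circle} equals $ Q - Q^*
$: for $ f,f' \in \F $ and $ g,g' \in \P $, the sesquilinear forms of
both take the value $ \ip f{g'} - \ip g{f'} $ on the pair $ f+g $,
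$ f'+g' $. Hence the skew projection of the off-white noise
\eqref{density} satisfies
\[
2 D(\phi) \le \| Q - Q^* \|_\HS^2 = J(e^\phi) \le 4 \sinh D(\phi) \, ,
\]
whatever $ m $ and $ z_1,\dots,z_{m-1} $ may be.

\end{document}
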